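\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\CE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Phase transitions with finitely many angles]{Phase transitions for the Radon transform with finitely many angles}
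\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a random binary or sparse image in the plane can be recovered stably from its Radon transform at too few angles. For every choice of the angles, we find the sharp threshold of box constrained least squares for binary images, and that of the best possible method for sparse ones. For equally spaced angles, we express both through the canonical relation of the aliasing artifacts.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Our goal in this paper is to find out when the aliasing caused by having too few angles can be removed. The image consists of pixels of a small size $h$. Its Radon transform $\RR f(\omega,p)$ is measured in parallel geometry at finitely many angles, with enough samples in $p$ at each of them. For images in the unit disk, the Nyquist number of angles is about $\pi/h$. Stefanov \cite{S-angles} analyzed what happens below that number. If the angular step is $sh$, an oscillation with frequency $\xi/h$ at a point $x$ appears in the filtered backprojection at all the points
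\begin{equation}\label{alias}
x+k\ell(\xi),\quad k\in\Z,\qquad \ell(\xi):=\frac{2\pi}{s}\,\frac{\xi^\perp}{|\xi|^2}.
\end{equation}
To tell those points apart, one has to know something about the image.

Experiments show that it helps to know that the image is binary or sparse. J{\o}rgensen and Sidky \cite{JS}, see also \cite{JSHP}, found that as the number of angles grows, the recovery of a random sparse image passes abruptly from failure to success, much as it does for Gaussian measurement matrices. Tomographic matrices are deterministic and highly structured, however, and the theory of such \emph{phase transitions} does not apply to them. We prove that there is a phase transition in two basic problems, and we locate it.

The answer depends on one number. Let $\Omega$ be the domain of the images. For $D\subset\Omega$, let $r(D)h^{-2}$ be the number of degrees of freedom of the images supported in $D$ which the data determine stably, see Section~\ref{sec_critical}. Set
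\begin{equation}\label{crit}
\theta^*=\inf_{D\subset\Omega}\frac{r(D)}{|D|}.
\end{equation}
We prove the following for an arbitrary choice of the angles. Let the pixels be independent, gray with probability $\rho$, and otherwise black or white with equal probabilities. Then least squares with the constraint $0\le f\le1$ recovers the image stably if $(1+\rho)/2<\theta^*$, and it does not if $(1+\rho)/2>\theta^*$, see Theorem~\ref{thm_box}. Let next the pixels be zero, except for a random fraction $\rho$ of them having continuously distributed values. Then the image can be recovered stably if $\rho<\theta^*$, and no method does so if $\rho>\theta^*$, see Theorem~\ref{thm_sparse}.

For equally spaced angles, $r(D)$ is the phase space volume of the set of visible orbits \eqref{alias} which meet $D$, see Theorem~\ref{thm_equi}. Assume, for example, that the detectors have the resolution of the pixels. Then the convex method recovers random binary images in a disk from $53\%$ of the Nyquist number of angles, and it fails with $32\%$. With limited angle data, densely sampled, the critical angular range is exactly two radians, even though a whole cone of singularities is invisible. Our thresholds are those of a Gaussian matrix with $\theta^*$ rows per pixel. We show that $\theta^*$ can be strictly smaller than the number $r(\Omega)/|\Omega|$ of independent measurements per pixel, so the analogy with Gaussian matrices is not exact.

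We should say what is not proved. Stability is understood in mean square sense: first $h\to0$, and then the noise level tends to zero. We get no rate, and we do not claim that every pixel is recovered. The thresholds of $\ell^1$ and of total variation minimization, which are the ones measured in \cite{JS}, remain open.

Both theorems are reduced to Theorem~\ref{thm_main}, which counts the approximate ghosts supported on a random set of pixels. The normal operator has a local part, and a part which moves oscillations far away. The second one spreads each pixel over many others. This makes it asymptotically free from the random set, over the algebra of the semiclassical symbols. The local part leads to a question about random sets of uniqueness for band limited sequences, which we answer in Section~\ref{sec_local}.

Sampling of the Radon transform of general images is studied in \cite{Natterer,S-Sampling,S-angles}. Sufficient conditions for sparse recovery are given in \cite{PS} for a few lattice directions, in \cite{DDP} for point sources, and in \cite{AFST} for random angles and wavelet sparsity. They do not locate a threshold. The value $(1+\rho)/2$ is known for matrices in general position and exact data \cite{DT,MR}, and the value $\rho$ is known for random matrices \cite{WV}. The universality theory in \cite{DSL} covers nearly deterministic matrices, but it needs a normal matrix with a nearly constant diagonal and small off-diagonal entries. Ours has entries of order one next to the diagonal. Asymptotic freeness in the scalar case, for the Fourier and for related matrices, goes back to \cite{TCSV,AF}. We also use Lawrence's observation on the orthants met by a convex set \cite{Lawrence}, and an argument of Linnell's type \cite{Linnell} for free projections.

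\section{Preliminaries}
\subsection{Pixel images and their data}
Let $\Omega\subset\R^2$ be a bounded open set with a boundary of measure zero. Set
\[
\Lambda=\{n\in\Z^2;\;hn\in\Omega\},\qquad N=\#\Lambda\sim|\Omega|h^{-2}.
\]
An image is a vector $u\in\R^\Lambda$. We denote by $|u|$ its Euclidean norm, so that $|u|/\sqrt N$ is its root mean square. It defines a function $f_u$, equal to $u_n$ on the square of side $h$ centered at $hn$, and to zero elsewhere.

The Radon transform $\RR f(\omega,p)$ is the integral of $f$ over the line $x\cdot\omega=p$. For each $h$, we are given finitely many angles $\varphi_j\in\R/\pi\Z$, and we set $\omega_j=(\cos\varphi_j,\sin\varphi_j)$. The data are
\[
Au=\big(\chi_h*_p\RR f_u(\omega_j,\cdot)\big)_j,\qquad \chi_h=h^{-1}\chi(\cdot/h).
\]
Here $\chi$ is the response of the detectors. We assume that $\hat\chi$ is continuous, even, positive on $(-B,B)$ and zero elsewhere, where $0<B\le\pi$. The value $B=\pi$ corresponds to detectors with the resolution of the pixels. We measure the data in the norm associated with the filtered backprojection,
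\[
\|g\|^2=\frac1{2\pi h^2}\sum_jc_j\int g_j\,|D_p|g_j\,\d p ,
\]
where the $c_j>0$ are quadrature weights.

\begin{assumption}\label{as1}
The sum of the $c_j$ over the $\varphi_j$ in any interval of length $h$ is $O(h)$.
\end{assumption}

This does not restrict the angles, since we can always take $c_j=h/\#\{i;\;|\varphi_i-\varphi_j|\le h\}$. For equally spaced angles with step $sh$, we take $c_j=sh$.

Define a measure $\mu_h$ on $\R^2$, and matrices $M[b]$ indexed by $\Lambda$, by
\begin{gather*}
\int F\,\d\mu_h=\sum_jc_j\int_\R F(\hat p\omega_j)|\hat p|\,\d\hat p,\\
M[b](n,n')=\frac1{4\pi^2}\int e^{\i(n-n')\cdot\xi}b(\xi)\,\d\mu_h(\xi).
\end{gather*}
By the Fourier Slice Theorem, with $\sinc t=\sin t/t$,
\[
M:=A^*A=M[w^2],\qquad w(\xi):=\hat\chi(|\xi|)\sinc(\xi_1/2)\sinc(\xi_2/2).
\]
The function $w$ is positive exactly for $|\xi|<B$. We identify the torus $\T^2$ with $[-\pi,\pi)^2$ and give it total measure one. For a function $a$ on $\T^2$, we denote by $\Op(a)$ the Fourier multiplier on $\ell^2(\Z^2)$ with symbol $a$.

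\begin{lemma}\label{lemma_symbol}
{\rm(a)} The norm of $A$ is bounded uniformly in $h$.

{\rm(b)} Let $b\in C_0^\infty(\{0<|\xi|<\pi\})$. Then, up to $O(h^\infty)$, $M[b]$ is the restriction to $\Lambda$ of $\Op(a_h)$, where $a_h$ is supported in a fixed compact subset of $\{0<|\xi|<\pi\}$, and
\begin{equation}\label{radial}
|a_h|+h|\nabla a_h|+|\xi\cdot\nabla a_h|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\beta\in\mathcal S(\R^2)$ with $\hat\beta(x)=1$ for $|x|\le\diam\Omega$, and set $\beta_h=h^{-2}\beta(\cdot/h)$. The entries of $M[b]$ do not change if we replace the measure $b\mu_h$ by the function $a_h=\beta_h*(b\mu_h)$. By Assumption~\ref{as1}, $\mu_h$ gives mass $O(h^2)$ to every disk of radius $h$ meeting $\{|\xi|\le\pi\}$. Hence, for bounded $b$ supported in the latter set, $a_h$ and $h\nabla a_h$ are bounded, and they decay rapidly with $\dist(\xi,\supp b)/h$. In particular, the periodization of $a_h$ is bounded, which proves (a).

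To prove (b), write
\[
\xi\cdot\nabla_\xi\beta_h(\xi-\xi')=(\xi-\xi')\cdot(\nabla\beta_h)(\xi-\xi')-\xi'\cdot\nabla_{\xi'}\beta_h(\xi-\xi').
\]
The first term is a kernel of the same type as $\beta_h$. In the second one, we integrate by parts along each line $\R\omega_j$, which replaces $b$ by $2b+\xi'\cdot\nabla b$. This gives \eqref{radial}. Cutting $a_h$ off away from $\supp b$ costs $O(h^\infty)$.
\end{proof}

\subsection{The critical density}\label{sec_critical}
For $S\subset\Lambda$, let $M_S$ be the principal submatrix of $M$ indexed by $S$. Let $\nu(S,\lambda)$ be the number of its eigenvalues in $[0,\lambda]$. For small $\lambda$, this is the number of independent approximate ghosts supported in $S$. For $D\subset\Omega$, we write $M_D$ for the submatrix indexed by the $n$ with $hn\in D$.

\begin{assumption}\label{as2}
Let $D$ be the intersection of $\Omega$ with a finite union of dyadic squares. Then $h^2$ times the counting measure of the eigenvalues of $M_D$ has a weak limit, as $h\to0$.
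\end{assumption}

There are countably many such $D$, so this always holds along a subsequence. For equally spaced angles it holds without passing to one, see Theorem~\ref{thm_equi}. We define $r(D)$ to be the mass of that limit on $(0,\infty)$. By the interlacing of eigenvalues, $|r(D)-r(D')|\le|D\triangle D'|$, so $r$ extends by continuity to all measurable $D\subset\Omega$. The \emph{critical density} $\theta^*$ is given by \eqref{crit}, where $|D|>0$.

Assumptions~\ref{as1} and \ref{as2} are in force from now on. A \emph{random set of density $\theta$} contains each point independently with probability $\theta$. We write \emph{w.h.p.}\ for ``with probability tending to one, as $h\to0$.'' The facts about traces and free projections that we need are collected in the Appendix.

\section{Ghosts on a random set of pixels, a local view}\label{sec_local}
We start with a translation invariant model. Let $S\subset\Z^2$ be a random set of density $\theta$, and let $E\subset\T^2$ be measurable. Let $V(S,E)$ be the space of all $g\in\ell^2(\Z^2)$ supported in $S$, whose Fourier transforms vanish a.e.\ outside $E$. We ask how large it is.

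The multipliers $\Op(a)$ and the random projection $P=1_S$ generate a von Neumann algebra $\cL_0$ of stationary random operators, with trace $\tau(X)=\E\langle X\delta_0,\delta_0\rangle$. The projection onto $V(S,E)$ is $P\wedge\Op(1_E)$. Its trace $d(E)$ is the dimension of $V(S,E)$ per pixel. The next theorem says that this dimension is what counting the constraints predicts.

\begin{theorem}\label{thm_local}
For every measurable $E$, we have $d(E)=(\theta+|E|-1)_+$.
\end{theorem}

\begin{proof}
Let $d'(E)$ be the trace of the projection onto $V(S^c,E^c)$. By \eqref{A1},
\begin{equation}\label{dd}
d(E)-d'(E)=\theta+|E|-1.
\end{equation}
So it is enough to show that $d(E)\le\theta+|E|-1$ whenever $d(E)>0$. By \eqref{A2}, $|d(E)-d(E')|\le|E\triangle E'|$, and we may assume that $E$ is compact.

Let $E_t$ be the closed $t$-neighborhood of $E$, and set
\[
t(S)=\inf\big\{t>0;\;g(0)\ne0\text{ for some }g\in V(S\cup\{0\},E_t)\big\}.
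\]
We claim that $t(S)$ does not change when a point $y\ne0$ is removed from $S$. Indeed, let $g$ be as above. Take an arbitrarily small $\zeta\in\R^2$ with $y\cdot\zeta\notin2\pi\Z$. Then
\[
\tilde g(n)=\big(e^{\i n\cdot\zeta}-e^{\i y\cdot\zeta}\big)g(n)
\]
vanishes at $y$, does not vanish at $0$, and has spectrum in $E_{t+|\zeta|}$. This proves the claim. By Kolmogorov's zero-one law, $t(S)$ is almost surely constant. If $d(E)>0$, then $t(S)=0$ with positive probability, hence almost surely.

Fix $t>0$. Almost surely, there is $g\in V(S\cup\{0\},E_t)$ with $g(0)\ne0$. Every $g'\in V(S^c,E_t^c)$ is orthogonal to $g$, because their spectra are disjoint. Their supports can meet at the origin only, so $g'(0)=0$. Thus $d'(E_t)=0$, and by \eqref{dd}, $d(E)\le d(E_t)=\theta+|E_t|-1$. Now let $t\to0$.
\end{proof}

\begin{remark}
Equivalently, a random subset of the lattice is almost surely a set of uniqueness for the sequences with spectrum in $E$ exactly when its density is at least $|E|$, which is the density in Landau's theorem \cite{Landau}. For a comparable use of a sharp threshold in coding theory, see \cite{KKM}.
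\end{remark}

\section{Ghosts on a random set of pixels, an asymptotic view}
We return to the Radon transform. A random set $S$ of density $\theta$ has about $\theta|D|h^{-2}$ pixels in a region $D$, and the data determine at most about $r(D)h^{-2}$ combinations of their values. If the first number is larger, there are ghosts. We show that there is no other reason for ghosts to exist. Set
\[
\kappa(\theta)=\frac1{|\Omega|}\sup_{D\subset\Omega}\big(\theta|D|-r(D)\big).
\]
Then $\kappa(\theta)=0$ for $\theta\le\theta^*$, and $\kappa(\theta)>0$ for $\theta>\theta^*$.

\begin{theorem}\label{thm_main}
Let $S\subset\Lambda$ be a random set of density $\theta$. For every $\delta>0$, there is $\lambda_0>0$ so that for each fixed $\lambda\in(0,\lambda_0]$,
\[
\big|N^{-1}\nu(S,\lambda)-\kappa(\theta)\big|<\delta\qquad\text{w.h.p.}
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{The limit algebra}
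Fix a sequence of values of $h$ tending to zero, and a free ultrafilter on it. All limits below are along that ultrafilter. We think of $S$ as a random subset of $\Z^2$. Let $\cM$ be the ultraproduct of the algebras of random matrices indexed by $\Lambda$, with
\[
\tau(X)=\lim N^{-1}\E\Tr X_h,\qquad\|X\|_2=\tau(X^*X)^{1/2}.
\]
A bounded family of operators on $\ell^2(\Z^2)$ defines an element of $\cM$ by restriction to $\Lambda$. We use the same letter for both.

The shifts $T_z=\Op(e^{\i z\cdot\xi})$, $z\in\Z^2$, and the multiplications by $\phi(hn)$, $\phi\in C(\bar\Omega)$, commute in $\cM$. Also, $\tau(\phi T_z)$ is the mean of $\phi(x)e^{\i z\cdot\xi}$ over $\Omega\times\T^2$. They generate the algebra of the symbols,
\[
\cB=L^\infty(\Omega\times\T^2).
\]
Let $\CE$ be the conditional expectation onto $\cB$. We call $X$ \emph{centered} if $\CE X=0$.

Let $\cL$ be generated by $\cB$ and $P=1_S$. If $F$ is a function of $S$ depending on finitely many sites, let $Y_F$ be the multiplication by $n\mapsto F(S-n)$. The products $\phi Y_FT_z$ span a dense $*$-subalgebra of $\cL$, and $\tau(\phi Y_FT_z)=\tau(\phi T_z)\E F$. Therefore,
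\begin{equation}\label{tensor}
\cL=L^\infty(\Omega)\,\bar\otimes\,\cL_0,\qquad\CE(\phi Y_FT_z)=(\E F)\phi T_z.
\end{equation}

Let $\cN$ be generated by $\cB$ and by the $M[b]$ in Lemma~\ref{lemma_symbol}(b). Its elements are represented by deterministic matrices. It contains $M$. Indeed, if $0\le b\le w^2$, then $0\le M-M[b]\le M$, and the diagonal entries of $M-M[b]$ equal $(2\pi)^{-2}\int(w^2-b)\,\d\mu_h$. We can make them uniformly small by the choice of $b$.

\subsection{The aliasing is diffuse}
Set
\[
\|X\|_{(4)}=\lim\Big(\frac1N\,\E\sum_{n,n'\in\Lambda}|X_h(n,n')|^4\Big)^{1/4}.
\]
We have
\begin{equation}\label{four}
\|X\|_{(4)}^2\le\|X\|_2\,\lim\sup_{n,n'}|X_h(n,n')|,
\end{equation}
the supremum being taken over $S$ as well. In particular, $\|\cdot\|_{(4)}$ is a seminorm on $\cM$, continuous on bounded sets with respect to $\|\cdot\|_2$. We call $X$ \emph{diffuse} if $\|X\|_{(4)}=0$.

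\begin{lemma}\label{lemma_diffuse}
Every centered element of $\cN$ is diffuse.
\end{lemma}

\begin{proof}
By Kaplansky's density theorem, it is enough to show that $X-\CE X$ is diffuse when
\[
X=\phi_0\Op(a_1)\phi_1\cdots\Op(a_q)\phi_q,
\]
where $\phi_i\in C_0^\infty(\Omega)$, and each $a_i$ is either some $e^{\i z\cdot\xi}$ or a symbol $a_h$ from Lemma~\ref{lemma_symbol}(b). Write $\phi_i(hn)=\int e^{\i hn\cdot\zeta_i}\tilde\phi_i(\zeta_i)\,\d\zeta_i$, with $\tilde\phi_i\in\mathcal S(\R^2)$. Moving the exponentials to the left, we get
\begin{equation}\label{entries}
X(n,n')=\int e^{\i hn\cdot(\zeta_0+\dots+\zeta_q)}\,\check c_\zeta(n-n')\prod_i\tilde\phi_i(\zeta_i)\,\d\zeta,
\end{equation}
where $\check c_\zeta$ is the convolution kernel of $\Op(c_\zeta)$, and
\[
c_\zeta(\xi)=\prod_{i=1}^qa_i\big(\xi+h(\zeta_i+\dots+\zeta_q)\big).
\]

If all $a_i$ are exponentials, then $X\in\cB$. Assume that they are not. The region $|\zeta|>h^{-1/2}$ contributes $O(h^\infty)$. For the other $\zeta$, the function $c_\zeta$ is bounded and supported in a fixed compact subset of $\{0<|\xi|<\pi\}$. By \eqref{radial}, $|\xi\cdot\nabla c_\zeta|\le C(1+|\zeta|)$. An integration by parts in the radial variable gives
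\[
|\check c_\zeta(z)|\le C(1+|\zeta|)\int_{S^1}\min\big(1,|z\cdot\omega|^{-1}\big)\,\d\omega.
\]
Hence $|X(n,n')|\le\eps_L+O(h^\infty)$ for $|n-n'|>L$, where $\eps_L\to0$ as $L\to\infty$.

By \eqref{entries} again, each diagonal $X(n,n+z)$ is a function of $hn$ with a Lipschitz constant independent of $h$, so it has a uniform limit in $C(\bar\Omega)$. Therefore, the matrix $X_L$ obtained by keeping only the entries with $|n-n'|\le L$ defines an element of $\cB$. The difference $X-X_L$ is orthogonal to all $\phi T_z$ with $|z|\le L$, which shows that $\|X_L-\CE X\|_2\to0$, as $L\to\infty$. The entries of $X_L$ are bounded uniformly in $L$. We apply \eqref{four} to $X-X_L$ and to $X_L-\CE X$, and let $L\to\infty$.
\end{proof}

\begin{remark}
This is the only place where we use that the Fourier transform is sampled along lines. Some such property is needed. If the data were the sums $u_n+u_{n+z}$ with $|z|\sim1/h$, as in Cartesian undersampling, a random set of any positive density would carry ghosts.
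\end{remark}

\subsection{Freeness}
\begin{lemma}\label{lemma_free}
The algebras $\cL$ and $\cN$ are free over $\cB$.
\end{lemma}

\begin{proof}
Let $X_0,\dots,X_q$ be deterministic, uniformly bounded and diffuse, and let $Y_i=Y_{F_i}$ with $\E F_i=0$. Set
\[
W_{i,j}=X_iY_{i+1}X_{i+1}\cdots Y_jX_j,\qquad W=W_{0,q}.
\]
We prove by induction in $q$ that $W$ is diffuse. For $q=0$ there is nothing to prove. Let $q\ge1$, so that all $W_{i,j}$ with $j-i<q$ are diffuse.

Write $z\sim y$ if $|z-y|$ is at most a constant depending on the $F_i$ only. Let $W'$ be the value of $W$ after $S$ is changed at sites close to $y$. The diagonal matrices $Y_i$ change at the points $z\sim y$ only. We expand the product, and group the terms by the first and by the last factor in which the change is taken. This gives
\begin{equation}\label{change}
|W(n,n')-W'(n,n')|\le C\sum_{1\le i\le j\le q}\ \sum_{z,z'\sim y}|W_{0,i-1}(n,z)|\,|W_{j,q}(z',n')|,
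\end{equation}
where the right-hand side is evaluated at the original $S$.

We estimate the fluctuations first. For a function $Z$ of $S$, let $Z^y$ be its value after the site $y$ is flipped. The $L^4$ version of the Efron--Stein inequality \cite[Chapter~15]{BLM} says that
\[
\E|Z-\E Z|^4\le C\,\E\Big(\sum_y|Z-Z^y|^2\Big)^2.
\]
Apply it to $Z=W(n,n')$. By \eqref{change}, the sum over $y$ is bounded by a finite sum of terms of the form
\[
C\sum_z|W_{0,i-1}(n,z)|^2k(z,n'),\qquad k(z,n'):=\sum_{z'\sim z}|W_{j,q}(z',n')|^2.
\]
The row and the column sums of $k$ are bounded, because $W_{j,q}$ is a bounded operator. By Schur's test,
\[
\|W-\E W\|_{(4)}^4\le C\sum_{i=1}^q\|W_{0,i-1}\|_{(4)}^4=0.
\]

Consider now the mean $\E W=X_0\,\E(Y_1W_{1,q})$. It vanishes if $q=1$. If $q\ge2$, let $W_{1,q}'$ be obtained by resampling the sites on which $Y_1(n)$ depends. It is independent of $Y_1(n)$, which has mean zero, so
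\[
\E\big(Y_1(n)W_{1,q}(n,n')\big)=\E\big(Y_1(n)(W_{1,q}-W'_{1,q})(n,n')\big).
\]
We apply \eqref{change} to $W_{1,q}$ with $y=n$, take squares, and sum over $n'$ and $n$. By the Cauchy inequality,
\[
\|\E(Y_1W_{1,q})\|_2^2\le C\lim\frac1N\sum_{i=2}^q\sum_n\sum_{z\sim n}\E|W_{1,i-1}(n,z)|^2\le C\sum_{i=2}^q\|W_{1,i-1}\|_{(4)}^2=0.
\]
Thus $\E W=0$ in $\cM$, and the induction is complete.

The diagonal of a diffuse matrix tends to zero in mean. It follows that
\begin{equation}\label{word}
\tau(Y_1X_1\cdots Y_qX_q)=0.
\end{equation}
By \eqref{tensor}, each centered element of $\cL$ is a bounded $\|\cdot\|_2$ limit of sums of terms $\phi Y_FT_z$ with $\E F=0$. In an alternating product, the factors $\phi$ and $T_z$ can be absorbed in the neighboring centered element of $\cN$, which stays centered. By Lemma~\ref{lemma_diffuse} and \eqref{word}, every alternating product of an even number of centered elements has trace zero. This implies freeness, see the Appendix.
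\end{proof}

\subsection{Counting the ghosts}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $Q\in\cN$ be the projection onto the kernel of $M$. Since $M\ge0$, the kernel of $1_DM1_D$ in the range of $1_D$ is $Q\wedge1_D$. By the definition of $r$, and by continuity,
\begin{equation}\label{QD}
\tau(Q\wedge1_D)=\frac{|D|-r(D)}{|\Omega|}
\end{equation}
for all measurable $D\subset\Omega$. By Lemma~\ref{lemma_free} and Lemma~\ref{lemma_A}, $\tau(P\wedge Q)$ is the maximum of
\[
J(E):=\tau(P\wedge1_E)+\tau(Q\wedge1_E)-\tau(1_E)
\]
over the measurable sets $E\subset\Omega\times\T^2$. Let $E_x$ be the fiber of $E$ over $x$. By \eqref{tensor} and Theorem~\ref{thm_local},
\[
\tau(P\wedge1_E)=\frac1{|\Omega|}\int_\Omega(\theta+|E_x|-1)_+\,\d x,
\]
first for finite unions of product sets, and then for all $E$ by \eqref{A2}.

Given $E$, let $D=\{x;\;|E_x|>1-\theta\}$. Remove the fibers over $x\notin D$. This does not change $\tau(P\wedge1_E)$, and by \eqref{A2}, it does not decrease $\tau(Q\wedge1_E)-\tau(1_E)$. Next, enlarge the remaining fibers to $\T^2$. This does not change $\tau(P\wedge1_E)-\tau(1_E)$, and it does not decrease $\tau(Q\wedge1_E)$. Hence $J(E)\le J(D\times\T^2)$. By \eqref{QD}, $J(D\times\T^2)=(\theta|D|-r(D))/|\Omega|$ for every $D$. We have proved that
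\begin{equation}\label{atom}
\tau(P\wedge Q)=\kappa(\theta),
\end{equation}
for every sequence and every ultrafilter.

The left-hand side of \eqref{atom} is the mass at zero of the spectral measure of $PMP+1-P$. For $\lambda<1$, the corresponding matrix has $\nu(S,\lambda)$ eigenvalues in $[0,\lambda]$. We claim that
\begin{equation}\label{twolim}
\liminf_{h\to0}\frac{\E\nu(S,\lambda)}N\ge\kappa(\theta)\quad\forall\lambda>0,\qquad
\lim_{\lambda\to0}\limsup_{h\to0}\frac{\E\nu(S,\lambda)}N\le\kappa(\theta).
\end{equation}
If the first inequality failed, then along some sequence, the limit spectral measure would give $[0,\lambda)$ a mass less than $\kappa(\theta)$. If the second one failed, there would be $\delta>0$ and $h_j\to0$ with $\E\nu(S,1/j)\ge(\kappa(\theta)+\delta)N$ for $h=h_j$. The limit measure along that sequence would have mass at least $\kappa(\theta)+\delta$ at zero. Both contradict \eqref{atom}.

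Finally, adding a pixel to $S$ changes $\nu(S,\lambda)$ by at most one, by interlacing. By the Efron--Stein inequality, the variance of $\nu(S,\lambda)$ is at most $N$. This and \eqref{twolim} complete the proof.
\end{proof}

\section{Recovery of binary images, the convex method}
Let the pixels $u_n$ be independent. Assume that each one equals $0$ with probability $(1-\rho)/2$, equals $1$ with the same probability, and is drawn from a fixed distribution on $(0,1)$ with probability $\rho\in[0,1)$. For $\rho=0$, this is a uniformly random binary image. Given noisy data $y$, we minimize $\|Av-y\|$ over $v\in[0,1]^\Lambda$. If $\|y-Au\|\le\eta\sqrt N/2$, then every minimizer belongs to
\[
\mathcal F_\eta(u)=\big\{v\in[0,1]^\Lambda;\;\|A(v-u)\|\le\eta\sqrt N\big\}.
\]
Conversely, each $v\in\mathcal F_\eta(u)$ is a minimizer for some noise of size at most $\eta\sqrt N$.

\begin{theorem}\label{thm_box}
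{\rm(a)} Let $(1+\rho)/2<\theta^*$. For every $\eps>0$, there is $\eta>0$ so that w.h.p., $|v-u|\le\eps\sqrt N$ for all $v\in\mathcal F_\eta(u)$.

{\rm(b)} Let $(1+\rho)/2>\theta^*$. There is $\eps>0$ so that for every $\eta>0$, w.h.p., $|v-u|\ge\eps\sqrt N$ for some $v\in\mathcal F_\eta(u)$.
\end{theorem}

We need two lemmas. Below the critical density, Theorem~\ref{thm_main} says that there are few ghosts. The first lemma shows that there is not even one, among the bounded images of a substantial size.

\begin{lemma}\label{lemma_noghost}
Let $S$ be a random set of density $\theta<\theta^*$. For every $\eps>0$, there is $\eta>0$ so that w.h.p., every $g\in[-1,1]^S$ with $\|Ag\|\le\eta\sqrt N$ satisfies $|g|<\eps\sqrt N$.
\end{lemma}

\begin{proof}
Take $\theta'\in(\theta,\theta^*)$. We can obtain $S$ from a random set $S'$ of density $\theta'$ by deleting each point with probability $\gamma=1-\theta/\theta'$. Choose $\delta\in(0,1)$ with $16\delta^2<\gamma\eps^2/8$, and then $\delta'>0$ with $\delta'\log(3/\delta)<\gamma\eps^2/64$. By Theorem~\ref{thm_main}, there is $\lambda>0$ so that w.h.p., the span $V$ of the eigenvectors of $M_{S'}$ with eigenvalues at most $\lambda$ has dimension at most $\delta'N$. We condition on such an $S'$ and set $\eta=\delta\sqrt\lambda$.

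Each $g$ as in the lemma belongs to
\[
\mathcal K=\big\{g\in[-1,1]^{S'};\;\dist(g,V)\le\delta\sqrt N\big\}.
\]
Covering the ball of radius $\sqrt N$ in $V$, we find at most $(3/\delta)^{\delta'N}$ points $g_0\in\mathcal K$ such that every point of $\mathcal K$ is within $4\delta\sqrt N$ of one of them. By Chernoff's bound and the choice of $\delta'$, w.h.p.\ all those $g_0$ with $|g_0|\ge\eps\sqrt N/2$ satisfy
\[
\sum_{n\in S'\setminus S}g_0(n)^2\ge\gamma\eps^2N/8>16\delta^2N,
\]
since each of them fails to do so with probability at most $e^{-\gamma\eps^2N/32}$. Such a $g_0$ is not within $4\delta\sqrt N$ of any vector supported in $S$. Hence $|g|<\eps\sqrt N/2+4\delta\sqrt N<\eps\sqrt N$.
\end{proof}

The second lemma, which is essentially in \cite{Lawrence}, replaces random inequalities by half as many equations.

\begin{lemma}\label{lemma_signs}
Let $W\subset\R^\Lambda$ be compact and convex, and let $K\subset\Lambda$. Let $\sigma_n$, $n\in K$, be independent fair signs, and let $Z\subset K$ be a random set of density $1/2$. The probability that $W$ contains some $g$ with $\sigma_ng_n\ge0$ on $K$ equals the probability that $W$ contains some $g$ vanishing on $Z$.
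\end{lemma}

\begin{proof}
Write $[X]=1$ if the set $X$ is not empty, and $[X]=0$ otherwise. If $X$ is convex, then
\[
[X\cap\{g_n\ge0\}]+[X\cap\{g_n\le0\}]=[X]+[X\cap\{g_n=0\}].
\]
We use this to replace the constraints of the first kind by those of the second kind, one $n$ at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_box}]
Let $K$ be the set of the pixels equal to $0$ or to $1$, and set $\sigma_n=1-2u_n$ on $K$. Given $K$, these are independent fair signs. If $v\in[0,1]^\Lambda$, then $g=v-u$ satisfies $|g_n|\le1$, and $\sigma_ng_n\ge0$ on $K$.

(a) Fix $\eps_1>0$. We show first that for small $\eta$, w.h.p.,
\begin{equation}\label{onK}
\sum_{n\in K}|v_n-u_n|<\eps_1N\qquad\forall v\in\mathcal F_\eta(u).
\end{equation}
Choose $\gamma>0$ with $\theta:=1-(1-\rho)(1-\gamma)/2<\theta^*$. Let $T\subset K$ be an auxiliary random set of density $\gamma$, and set
\[
W=\Big\{g\in[-1,1]^\Lambda;\;\|Ag\|\le\eta\sqrt N,\ \sum_{n\in T}\sigma_ng_n\ge\gamma\eps_1N/2\Big\}.
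\]
Suppose that \eqref{onK} fails for some $v$, which we select as a function of $u$ only. By Chebyshev's inequality, $v-u\in W$ with conditional probability $1-O(1/N)$. So it is enough to show that w.h.p., $W$ contains no $g$ with $\sigma_ng_n\ge0$ on $K\setminus T$.

Condition on $K$, on $T$, and on the signs in $T$. This fixes $W$. By Lemma~\ref{lemma_signs}, we may ask instead whether $W$ contains some $g$ vanishing on a random half $Z$ of $K\setminus T$. Such a $g$ is supported in $\Lambda\setminus Z$, which, without the conditioning, is a random set of density $\theta$. Also, $|g|\ge\gamma\eps_1\sqrt N/2$. By Lemma~\ref{lemma_noghost}, w.h.p.\ there is no such $g$ if $\eta$ is small. This proves \eqref{onK}.

Now split $v-u=g'+g''$, with $g'$ supported in $K$, and $g''$ in its complement. The latter is a random set of density $\rho<\theta^*$. By \eqref{onK}, $|g'|\le\sqrt{\eps_1N}$, hence $\|Ag''\|\le(\eta+\|A\|\sqrt{\eps_1})\sqrt N$. For $\eps_1$ and $\eta$ small enough, Lemma~\ref{lemma_noghost} gives $|v-u|\le\eps\sqrt N$.

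(b) Choose $\delta>0$ so that the probability $\rho'$ of $\delta\le u_n\le1-\delta$ satisfies $\theta:=\rho'+(1-\rho)/2>\theta^*$. Let $G$ be the set of those pixels. Let $b\in\R^\Lambda$ be an auxiliary standard Gaussian vector, and set
\[
W=\big\{g\in[-1,1]^{K\cup G};\;\|Ag\|\le\eta\sqrt N,\ \langle b,g\rangle\ge cN\big\},
\]
with $c>0$ to be chosen. If $Z$ is a random half of $K$, then $S=G\cup(K\setminus Z)$ is a random set of density $\theta$. By Theorem~\ref{thm_main}, w.h.p.\ there is a subspace $V\subset\R^S$ of dimension $k\ge\kappa(\theta)N/2$ on which $\|Ag\|\le\eta|g|$.

By Vaaler's theorem \cite{Vaaler}, the section $V\cap[-1,1]^\Lambda$ has $k$-dimensional volume at least $2^k$. By Urysohn's inequality \cite{Schneider}, its mean width is at least that of a ball of the same volume. Therefore, the maximum of $\langle b,g\rangle$ over the section has expectation at least $c_0k$, with an absolute constant $c_0>0$. That maximum is a function of $b$ with Lipschitz constant $\sqrt N$, so its variance is at most $N$. Take $c=c_0\kappa(\theta)/4$. Then w.h.p., $W$ contains a vector vanishing on $Z$.

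We apply Lemma~\ref{lemma_signs} with $K$, $G$ and $b$ fixed. It follows that w.h.p., $W$ contains some $g$ with $\sigma_ng_n\ge0$ on $K$. Then $v=u+\delta g\in\mathcal F_\eta(u)$. Since $|b|\le2\sqrt N$ w.h.p., we get $|v-u|\ge\delta c\sqrt N/2$, and the constant does not depend on $\eta$.
\end{proof}

\section{Recovery of sparse images, the optimal method}
Assume now that the pixels are independent, equal to zero with probability $1-\rho$, and drawn from a fixed bounded density on $[-1,1]$ with probability $\rho\in(0,1)$. Their support $G$ is a random set of density $\rho$, which is not known to us. Call $v\in[-1,1]^\Lambda$ \emph{admissible} if it has at most $\rho N+N^{2/3}$ nonzero entries. The image $u$ is admissible w.h.p.

\begin{theorem}\label{thm_sparse}
{\rm(a)} Let $\rho<\theta^*$. For every $\eps>0$, there is $\eta>0$ so that w.h.p., every admissible $v$ with $\|A(v-u)\|\le\eta\sqrt N$ satisfies $|v-u|\le\eps\sqrt N$.

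{\rm(b)} Let $\rho>\theta^*$. There is $\eps>0$ with the following property. For every $\eta>0$ and for all measurable reconstruction maps $\Phi_h$, w.h.p.\ there is $y$ with $\|y-Au\|\le\eta\sqrt N$ and $|\Phi_h(y)-u|\ge\eps\sqrt N$.
\end{theorem}

\begin{proof}
We denote by $\Pi_X$ the orthogonal projection onto a subspace $X$, and we set $\Pi_X^\perp=1-\Pi_X$. We write $A_S$ for the restriction of $A$ to $\R^S$. Condition on $G$. Let $V\subset\R^G$ be a subspace, and let $\Psi:V^\perp\to V$ be measurable. Then
\begin{equation}\label{volume}
\Pr\big(|\Pi_Vu-\Psi(\Pi_V^\perp u)|\le t\sqrt N\big)\le C^Nt^{\dim V},\qquad t>0.
\end{equation}
Indeed, the density of $u$ in $\R^G$ is at most $C^N$, we have $|\Pi_V^\perp u|\le\sqrt N$, and a ball of radius $\sqrt N$ has volume at most $e^{\pi N}$ in any dimension.

(b) Let $V$ be spanned by the eigenvectors of $M_G$ with eigenvalues at most $\eta^2$. By Theorem~\ref{thm_main}, $\dim V\ge\kappa(\rho)N/2$ w.h.p. Take $y=A\Pi_V^\perp u$. Then $\|y-Au\|\le\eta\sqrt N$. We apply \eqref{volume} with $\Psi=\Pi_V\Phi_hA$, and with $t=\eps$ so small that $C\eps^{\kappa(\rho)/2}<1$.

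(a) Let $G'=\supp v$ and $J=G'\setminus G$. Assume first that $\#J\le\zeta N$. The part of $v-u$ on $J$ has norm at most $\sqrt{\zeta N}$. Its part $g$ on $G$ satisfies $|g_n|\le2$ and $\|Ag\|\le(\eta+\|A\|\sqrt\zeta)\sqrt N$. By Lemma~\ref{lemma_noghost}, the conclusion holds w.h.p.\ if $\zeta$ and $\eta$ are small. We fix such a $\zeta$. It remains to show that for small $\eta$, w.h.p.\ there is no $v$ with $\#J>\zeta N$.

Let $X=A\R^G$, and let $d_n$ be the distance from the $n$-th column of $A$ to $X$. We claim that for some $c_0>0$, w.h.p.,
\begin{equation}\label{far}
\#\{n\notin G;\;d_n<c_0\}\le\zeta N/2.
\end{equation}
Add each pixel to $G$ with probability $\gamma>0$, to get a random set $G^+$ of density less than $\theta^*$. If \eqref{far} fails, then with conditional probability $1-O(1/N)$, the set $I$ of the added pixels with $d_n<c_0$ has at least $\gamma\zeta N/4$ points. The squared Hilbert--Schmidt norm of $\Pi_X^\perp A_I$ is at most $c_0^2\,\#I$. Hence $\|\Pi_X^\perp Az\|^2\le2c_0^2|z|^2$ on a subspace of $\R^I$ of dimension at least $\#I/2$. For $z$ in that subspace, choose $z'\in\R^G$, depending linearly on $z$, with $Az'=\Pi_XAz$. Then $\|A(z-z')\|^2\le2c_0^2|z-z'|^2$, so $\nu(G^+,2c_0^2)\ge\gamma\zeta N/8$. For small $c_0$, Theorem~\ref{thm_main} excludes this w.h.p., which proves \eqref{far}.

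Let $G'$ be any set of an admissible size with $\#J>\zeta N$, and let $X'=A\R^{G'}$. Since $A_JA_J^*\le\|A\|^2\Pi_{X'}$, we get from \eqref{far} that
\[
\Tr(\Pi_X^\perp\Pi_{X'})\ge\|A\|^{-2}\sum_{n\in J}d_n^2\ge c_1N,\qquad c_1>0.
\]
Let $X_\lambda\subset X$ be spanned by the eigenvectors of $A_GA_G^*$ with eigenvalues greater than $\lambda$. Its dimension is $\#G-\nu(G,\lambda)$. By Theorem~\ref{thm_main}, we can fix $\lambda>0$ so that w.h.p., this is at least $\dim X'-c_1N/2$ for all $G'$. Then
\[
\Tr(\Pi_{X'}^\perp\Pi_{X_\lambda})=\Tr(\Pi_{X_\lambda}^\perp\Pi_{X'})+\dim X_\lambda-\dim X'\ge c_1N/2.
\]
Thus the squared Hilbert--Schmidt norm of $\Pi_{X'}^\perp A_G$ is at least $\lambda c_1N/2$. Its operator norm is bounded, so it has at least $c_2N$ singular values greater than $c_2$, for some $c_2>0$ independent of $G'$. All the events used in this argument depend on $G$ only.

Let $V\subset\R^G$ be spanned by the corresponding singular vectors. If some $v$ supported in $G'$ satisfies $\|A(v-u)\|\le\eta\sqrt N$, then $\|\Pi_{X'}^\perp Au\|\le\eta\sqrt N$, and therefore $|\Pi_Vu|\le\eta\sqrt N/c_2$. By \eqref{volume}, for $\eta<c_2$ this has conditional probability at most $C^N(\eta/c_2)^{c_2N}$. There are at most $2^N$ sets $G'$, and the sum over them tends to zero if $\eta$ is small.
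\end{proof}

\begin{remark}
Part (a) does not give an efficient algorithm, since it involves a search over the supports. It locates the limit which no algorithm can pass. The union bound at the end of the proof is the usual one in almost lossless analog compression \cite{WV}.
\end{remark}

\section{Equally spaced angles}
\subsection{The critical density and the aliasing orbits}
Let $s>0$ be fixed, and let $m=\pi/sh$ be an integer. We use those of the angles $jsh$, $j=1,\dots,m$, which lie in a fixed interval of length $\alpha\le\pi$. The case $\alpha<\pi$ is the limited angle problem. Let $\mathbf B$ be the double sector of the visible frequencies, i.e., of the $\xi$ with $|\xi|<B$ and with $\arg\xi$ in that interval, modulo $\pi$. With $\ell$ as in \eqref{alias}, set
\[
n_D(x,\xi)=\#\{k\in\Z;\;x+k\ell(\xi)\in D\}.
\]

\begin{theorem}\label{thm_equi}
For those angles, Assumption~\ref{as2} holds, and
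\begin{equation}\label{rD}
r(D)=\frac1{4\pi^2}\int_{\mathbf B}\int_D\frac{\d x\,\d\xi}{n_D(x,\xi)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $U=\Op(e^{\i\psi/h})$, where $\psi=(2\pi/s)\arg\xi$. The symbol is single valued because $2\pi/sh=2m$, and $\nabla\psi=\ell$. Let $V_k\in\cM$ be the element defined by $U^k$, and set $\mathcal C(x,\xi)=(x+\ell(\xi),\xi)$. We claim that
\begin{equation}\label{egorov}
V_k\,a\,V_l=(a\circ\mathcal C^k)\,V_{k+l},\qquad a\in\cB,
\end{equation}
where $a$ is extended as zero for $x\notin\Omega$. This is Egorov's theorem. To verify it, take $a=\phi(x)b(\xi)$ with $\phi\in C_0^\infty(\Omega)$, and with $b$ smooth and compactly supported in $(-\pi,\pi)^2\setminus0$. For each $\zeta\in\R^2$,
\[
U^ke^{\i hn\cdot\zeta}\Op(b)U^{-k}=e^{\i hn\cdot\zeta}\Op\big(e^{\i k\zeta\cdot\ell}b\big)+o(1)
\]
in the operator norm. Integrating this against the Fourier transform of $\phi$, we get \eqref{egorov} for such $a$. The general case follows by density.

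Two consequences of \eqref{egorov} are needed. First, $V_kV_k^*=V_kV_{-k}=0$ for large $|k|$, since $|\ell|$ is bounded from below. Second, $(\CE V_k)a=(a\circ\mathcal C^k)\CE V_k$ for all $a$. For $k\ne0$, the map $\mathcal C^k$ has no fixed points, hence $\CE V_k=0$.

By the Poisson summation formula, as in \cite[Section~3]{S-angles}, $\mu_h=\sum_ke^{\i k\psi/h}\d\xi$ in the interior of $\mathbf B\setminus0$. Let $b$ be smooth and compactly supported there. In the entries of $M[b]$, the terms with $|k|\inf|\ell|>2\diam\Omega$ have no stationary points, and their sum is $O(h^\infty)$. Thus $M[b]=b\sum_kV_k$ in $\cM$. Approximating $w^21_{\mathbf B}$ from below by such functions, we get
\[
M=w^21_{\mathbf B}\sum_kV_k.
\]
This determines all moments of $1_DM1_D$, independently of the sequence and of the ultrafilter. Therefore, Assumption~\ref{as2} holds.

Let $\Sigma=1_D\sum_kV_k1_D$. By \eqref{egorov}, $\Sigma$ commutes with $n_D$ and with the functions of $\xi$, and $\Sigma^2=n_D\Sigma$. So $\Sigma/n_D$ is a projection, and $\CE(\Sigma/n_D)=1_D/n_D$. The projection onto the closure of the range of $1_DM1_D$ is $1_{\mathbf B}\Sigma/n_D$. Its trace is $r(D)/|\Omega|$, which proves \eqref{rD}.
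\end{proof}

\subsection{Examples}
Assume first that the Nyquist condition $s\le2\pi/(B\diam\Omega)$ holds. Then $n_D=1$ on $D\times\mathbf B$, and
\[
\theta^*=\frac{\alpha B^2}{4\pi^2}.
\]
For $B=\pi$, we get $\theta^*=\alpha/4$. By Theorem~\ref{thm_box}, the convex method recovers a random binary image stably if $\alpha>2$, and it does not if $\alpha<2$.

Consider now the sparse angle problem.

\begin{corollary}\label{cor_disk}
Let $\Omega$ be the unit disk, let $B=\alpha=\pi$, and let $m=t\pi/h$, where $0<t<1$ is the fraction of the Nyquist number of angles. Then
\begin{equation}\label{upper}
\theta^*\le\frac{r(\Omega)}{|\Omega|}=\frac12\Big(\arcsin t+3t\sqrt{1-t^2}-2t^2\arccos t\Big).
\end{equation}
For $1/2<t<1$, this inequality is strict, and $\theta^*\ge\pi(1+t^2)/8$. As $t\to0$, we have $\theta^*=2t(1+o(1))$.
\end{corollary}

\begin{proof}
With $\varrho=|\xi|/\pi$, we have $|\ell|=2t/\varrho$. For $D=\Omega$, the inner integral in \eqref{rD} is the area of $\Omega\setminus(\Omega+\ell)$, since that set contains one point of each orbit meeting $\Omega$. This area is $\pi$ for $\varrho\le t$, and it is $2\arcsin y+2y\sqrt{1-y^2}$ with $y=t/\varrho$ otherwise. An integration in $\varrho$ gives \eqref{upper}.

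Let $t>1/2$. For $x\in D$, we have $n_D=1$ if $\varrho\le t$, and $n_D\le2$ in any case. Therefore, $\theta^*\ge\frac\pi4\big(t^2+(1-t^2)/2\big)$, as claimed. An orbit through a point of $D_0=\{|x|<2t-1\}$ has no other point in $\Omega$. Hence $r(\Omega)=r(\Omega\setminus D_0)+\frac\pi4|D_0|$. Since $r(\Omega)<\frac\pi4|\Omega|$, the ratio $r(D)/|D|$ is smaller for the annulus $\Omega\setminus D_0$ than for $\Omega$.

As $t\to0$, the right-hand side of \eqref{upper} is $2t(1+o(1))$. For the lower bound, fix $R>1$, and for $|x\cdot\omega|\le1$, set
\[
\gamma(x,\omega)=\frac2\pi\,\frac{(R^2-|x|^2)_+^{1/2}}{R^2-(x\cdot\omega)^2}.
\]
Along each line $x\cdot\omega=p$, this function is unimodal, bounded by a constant $C_R$, and has integral one. Comparing a Riemann sum with that integral, for $\omega=\xi/|\xi|$ we get $|\ell|\sum_k\gamma(x+k\ell,\omega)\le1+C_R|\ell|$. Averaging over the orbits in $D$, we obtain
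\[
\int_D\frac{\d x}{n_D(x,\xi)}\ge\frac{|\ell|}{1+C_R|\ell|}\int_D\gamma(x,\omega)\,\d x.
\]
For every $x\in\Omega$, the mean of $\gamma(x,\omega)$ over $\omega\in S^1$ is $2/\pi R$. By \eqref{rD},
\[
\theta^*\ge\frac1{2R}\int_0^1\frac{4t\,\d\varrho}{1+2C_Rt/\varrho}=\frac{2t}R(1+o(1)).
\]
It remains to let $R\to1$.
\end{proof}

The right-hand side of \eqref{upper} is less than $1/2$ for $t\le0.32$, while $\pi(1+t^2)/8>1/2$ for $t\ge0.53$. These are the two numbers quoted in the Introduction. For small $t$, the corollary and Theorem~\ref{thm_sparse} say that a sparse image becomes recoverable when the number $2m/h$ of the detector samples reaches the number $\pi\rho/h^2$ of its nonzero pixels. For $t>1/2$, counting the independent measurements gives the wrong threshold. The center of the disk is then free of aliasing, and the measurements spent there cannot help the periphery.

\appendix
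\section{Traces and free projections}
We refer to \cite{AP} for von Neumann algebras with a trace, and to \cite{MS} for freeness.

\subsection{Traces}
Given a sequence of algebras with normalized traces $\tau_h$, and a free ultrafilter, the ultraproduct $\cM$ consists of the uniformly bounded families $X_h$, modulo those with $\lim\tau_h(X_h^*X_h)=0$. It is a von Neumann algebra with the faithful normal trace $\tau=\lim\tau_h$. The spectral measure of a self-adjoint element is the weak limit of those of the $X_h$.

For projections $P$ and $Q$, we denote by $P\wedge Q$ the projection onto the intersection of their ranges, and by $P\vee Q$ that onto their closed span. Kaplansky's formula says that $\tau(P\wedge Q)+\tau(P\vee Q)=\tau(P)+\tau(Q)$. With $P^\perp=1-P$, it can be written as
\begin{equation}\label{A1}
\tau(P\wedge Q)-\tau(P^\perp\wedge Q^\perp)=\tau(P)+\tau(Q)-1.
\end{equation}
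It also implies, for projections $b'\le b$, that
\begin{equation}\label{A2}
0\le\tau(P\wedge b)-\tau(P\wedge b')\le\tau(b)-\tau(b').
\end{equation}

\subsection{Free projections}
Let $\cL$ and $\cN$ be von Neumann subalgebras containing a common one $\cB$, and let $\CE$ be the trace preserving conditional expectation onto $\cB$. A \emph{reduced word} is a product of centered elements taken alternately from $\cL$ and from $\cN$. The two algebras are \emph{free over $\cB$} if every reduced word is centered. Since elements of $\cB$ can be absorbed in the first factor, this is the same as saying that every reduced word has trace zero. It is enough to check words of even length. For an odd one, we move the last factor to the front, split its product with the first factor into a centered part and an element of $\cB$, and use induction.

The next lemma is a case of the description of the atoms of operator valued free convolutions \cite{BBL}. We give a direct proof, following the idea in \cite{Linnell}.

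\begin{lemma}\label{lemma_A}
Let $\cL$ and $\cN$ be free over $\cB$, and let $P\in\cL$ and $Q\in\cN$ be projections. Then
\[
\tau(P\wedge Q)=\max_b\big(\tau(P\wedge b)+\tau(Q\wedge b)-\tau(b)\big),
\]
where the maximum is over the projections $b\in\cB$.
\end{lemma}

\begin{proof}
We show first that
\begin{equation}\label{A3}
\CE(e)\CE(e')=0\qquad\text{if }e\le P\wedge Q,\quad e'\le P^\perp\wedge Q^\perp,
\end{equation}
where $e$ and $e'$ are projections in the algebra generated by $\cL$ and $\cN$. That algebra acts on its own $L^2$ space by left multiplication. By freeness, this space is the orthogonal sum of $L^2(\cB)$, of the closed span of the reduced words whose last factor is in $\cL$, and of the closed span of those whose last factor is in $\cN$. Let $\Pi_0$, $\Pi_\cL$, $\Pi_\cN$ be the three projections.

The range of $\Pi_\cL$ is invariant under $\cN$, so $\Pi_\cL$ commutes with $Q$. Therefore, $e\Pi_\cL e'=eQ\Pi_\cL e'=e\Pi_\cL Qe'=0$. In the same way, using $P$, we get $e\Pi_\cN e'=0$. Since $ee'=0$, it follows that $e\Pi_0e'=0$. Applying this to the vector $1$, we get $e\,\CE(e')=0$, which implies \eqref{A3}.

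Set $e=P\wedge Q$. For every $b$, Kaplansky's formula gives
\[
\tau(e\wedge b)=\tau(P\wedge b)+\tau(Q\wedge b)-\tau(b)+\tau(e'),\qquad e':=b-(P\wedge b)\vee(Q\wedge b).
\]
This proves that $\tau(e)$ is at least the maximum. Let now $b$ be the support projection of $\CE(e)$. Then $\tau(eb^\perp)=0$, so $e\le b$. We apply \eqref{A3} to the projections $P\wedge b$ and $Q\wedge b$ to get $\CE(e)\CE(e')=0$, hence $b\,\CE(e')=0$. Since $e'\le b$, this means that $e'=0$, and equality holds for this $b$.
\end{proof}

\end{document}
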